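# What the Markov monoid algorithm decides: a zero–one law for perturbed probabilistic automata and POMDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fijalkow proved that the Markov monoid algorithm answers YES exactly when some *polynomial* sequence of words is accepted with probability tending to 1. We give a characterisation that covers all words. Let an adversary change the transition probabilities at every step, keeping their support and at least an ε-fraction of each probability. If the algorithm answers YES, the value is 1 for every ε > 0. If it answers NO, the value is at most $2^{O(n^2\log n)}\varepsilon$, where $n$ is the number of states. An exponential factor is necessary, and the value 1 problem is undecidable for each fixed rational ε. The dichotomy and its decidability extend to all partially observable Markov decision processes (POMDPs).

## 1. Background and results

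A probabilistic automaton has a set $Q$ of $n$ states, a stochastic matrix $P_a$ for each letter $a$, an initial state $q_0$, and a set $F$ of final states. Write $P(w)$ for the probability of accepting $w$. The *value 1 problem* asks whether $\sup_w P(w)=1$. It is undecidable [GO10].

Relations are composed from left to right, and $sr$ and $Sr$ denote the images of a state and of a set under $r$. For an idempotent relation $e$, a state $t$ is *recurrent* if $(t,t')\in e$ implies $(t',t)\in e$. Put
$$e^\sharp=\{(s,t)\in e: t\text{ is recurrent}\}.$$
The *Markov monoid* $\mathcal M$ is generated from the identity and the supports of the $P_a$ by products and by $\sharp$ on idempotents. The *Markov monoid algorithm* [FGO12] answers YES if $q_0m\subseteq F$ for some $m\in\mathcal M$.

### Previous results

- The algorithm runs in polynomial space. It solves the value 1 problem for leaktight automata, where that problem is PSPACE-complete [FGKO15].
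- Fijalkow asked which problem the algorithm solves in general [F14]. The best answer I know is the main theorem of [F15]: it answers YES if and only if $P(w_k)\to1$ for some *polynomial sequence*. These sequences are generated from constant ones by concatenation and by $(w_k)\mapsto(w_k^k)$. That theorem gives no information about other words when the answer is NO.
- Perturbing the probabilities *once* does not give decidability. The properties "every choice of probabilities with a given support has value 1" and "no such choice has value 1" are recursively inseparable [FGHO14].
- Limit-sure reachability is also undecidable for POMDPs whose probabilities vary over time within given polytopes [LRAZK26]. There are positive results for subclasses, such as ♯-acyclic POMDPs [GO14] and posterior-deterministic POMDPs [FGKPV26].

### New results

Let $0<\varepsilon\le1$. An *ε-variant* of a letter $a$ is a stochastic matrix $M$ with the same support as $P_a$ and with $M\ge\varepsilon P_a$ entrywise. An ε-variant of a word is a product of ε-variants of its letters, chosen separately at each position. Define
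$$P^\varepsilon(w)=\min_{M\text{ an ε-variant of }w}M(q_0,F),\qquad \mathrm{val}_\varepsilon=\sup_wP^\varepsilon(w).$$
Thus $\mathrm{val}_1$ is the usual value. This is the time-varying uncertainty used for robust Markov decision processes, and is analogous to a Santha–Vazirani source [SV86].

**Theorem 1.** Let $\kappa_n=(64(n+1)^{n+1})^n$. For every $n$-state probabilistic automaton:

**(a)** If the algorithm answers YES, there is a single polynomial sequence $(w_k)$ such that, for every ε, $P^\varepsilon(w_k)\to1$ exponentially fast in $k$.

**(b)** If it answers NO, then $P^\varepsilon(w)\le\kappa_n\varepsilon$ for **every word** $w$ and every ε.

So $\lim_{\varepsilon\to0}\mathrm{val}_\varepsilon$ is always 0 or 1, and the algorithm computes it. By [FGKO15], deciding whether $\mathrm{val}_\varepsilon=1$ for all ε is therefore PSPACE-complete, with no restriction on the automaton.

Theorem 1 strengthens both directions of Fijalkow's theorem, which we recover in Section 3. The main contribution is (b). The next theorem shows that ε must be allowed to be exponentially small.

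**Theorem 2.**

**(a)** For every $d\ge2$ there is an automaton with $4d+11$ states on which the algorithm answers NO, although $\mathrm{val}_\varepsilon=1$ for all $\varepsilon\ge2^{2-d}$. Hence $\kappa_n$ cannot be replaced by $2^{o(n)}$.

**(b)** For each fixed rational $\varepsilon\in(0,1)$, it is undecidable whether $\mathrm{val}_\varepsilon=1$.

In a finite POMDP, action $a$ in state $s$ produces an observation $o$ and a state $t$ with probability $P_a(s;o,t)$. A *strategy* is a finite deterministic decision tree, with actions at its internal nodes and one child per observation. It succeeds if the last state is in $F$. For absorbing $F$ this is reachability. The adversary chooses an ε-variant of the action at each node, and $\mathrm{val}_\varepsilon$ is the supremum over strategies of the worst-case success probability. Automata are the case of one observation.

**Theorem 3.** For every $n$-state POMDP, either $\mathrm{val}_\varepsilon=1$ for all ε, or $\mathrm{val}_\varepsilon\le2^{2n(n^2+11)}\varepsilon$ for all ε. Which case holds is decidable in doubly exponential time.

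The proofs start from the observation that, against an optimal adversary, a transition that decreases the value is accompanied by one that increases it much more. We preserve this property while compressing an arbitrary word into one element of $\mathcal M$. Combining stabilisation with an induction over ideals follows the work of Leung and Simon on distance automata (see [S94]), but no result of that theory is needed.

## 2. Relations

A relation is *total* if all its rows $sr$ are nonempty. Let $e$ be total and idempotent, hence transitive. Its recurrent states form the bottom strongly connected components, which we call *classes*. If $t$ lies in a class $C$, then $te=C$. Every row of $e^\sharp$ is a nonempty union of classes. In particular, all elements of $\mathcal M$ are total.

We use two ranks of a relation $r$.

- $\operatorname{cov}(r)$ is the least number of rectangles $B\times C$ whose union is $r$.
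- $\operatorname{im}(r)$ is the largest size of an *induced matching*: a family of pairs $(s_j,t_j)$ such that $(s_i,t_j)\in r$ exactly when $i=j$.

A rectangle in $r$ contains at most one pair of an induced matching, so $\operatorname{im}\le\operatorname{cov}$. Neither rank increases under left or right multiplication. For cov, multiply the rectangles. For im, choose an intermediate state for each pair of an induced matching of the product; this gives an induced matching of each factor.

For $p\ge1$, call $\pi$ *$p$-tight* if $\operatorname{im}(\pi)=\operatorname{cov}(\pi)=p$. Its *tracks* are its minimal nonempty rows.

**Lemma 4.** A $p$-tight relation $\pi$ has exactly $p$ tracks $C_1,\dots,C_p$, and every row is a union of tracks. Suppose also that $\pi r$ is $p$-tight and $\operatorname{cov}(r)\le p$. Then the tracks of $\pi r$ are the sets $C_jr$, and every $s\in C_j$ satisfies $sr=\emptyset$ or $sr=C_jr$.

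*Proof.* Take any cover $\pi=\bigcup_{j=1}^pB_j\times C_j$. An induced matching of size $p$ has one pair $(s_j,t_j)$ in each rectangle. For $i\ne j$ we then have $s_j\notin B_i$ and $t_j\notin C_i$. Thus $C_j=s_j\pi$, and each $C_j$ has an element belonging to no other. This proves the first assertion.

Apply the same argument to $\pi r=\bigcup_jB_j\times C_jr$. Its tracks are the sets $C_jr$, and each has a private element $t'_j$. In a cover of $r$ by at most $p$ rectangles, choose $B'_j\times C'_j$ containing an edge from $C_j$ to $t'_j$. Then $t'_j\in C'_j\subseteq C_jr$, so these $p$ rectangles are distinct and form the whole cover. For $i\ne j$ the set $B'_i$ misses $C_j$, since otherwise $t'_i\in C_jr$. Hence each $s\in C_j$ has image $\emptyset$ or $C'_j$, and $C'_j=C_jr$. ∎

## 3. Proof of Theorem 1(a)

**Lemma 5.** Let $e$ be total and idempotent, and let $Z_0=s,Z_1,\dots,Z_h$ be a random process with $h\ge2$. Suppose that, given any past that has followed edges of $e$, each $e$-successor has probability at least $c$, and all other outcomes together have probability at most $\delta$. Then
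$$\Pr(Z_h\notin se^\sharp)\le h\delta+(1-c)^h,\qquad \Pr(Z_h=t)\ge c^2(1-h\delta)\quad(t\in se^\sharp).$$

*Proof.* The process leaves $e$ with probability at most $h\delta$. While it follows $e$, each step enters a class with probability at least $c$, and a class is never left. This gives the first bound. For the second, go to $t$ in the first step, follow $e$ for $h-2$ steps, and return to $t$ in the last step. ∎

Say that $(w_k)$ *represents* $m$ if for every ε there is $c>0$ such that, for all large $k$, every ε-variant of $w_k$ has entries at least $c$ on $m$ and at most $2^{-ck}$ outside $m$.

Constant sequences represent their supports, and concatenations represent products. If $(w_k)$ represents an idempotent $e$, then $(w_k^k)$ represents $e^\sharp$, by Lemma 5 with $h=k$ and $\delta=n2^{-ck}$. So every $m\in\mathcal M$ is represented by a polynomial sequence. Taking $m$ with $q_0m\subseteq F$ proves Theorem 1(a). ∎

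**Recovering the theorem of [F15].** Choose $d$ such that $m^d$ is idempotent for all $m\in\mathcal M$, and restrict $k$ to multiples of $d$. Since $w_k^k=(w_k^d)^{k/d}$, the same induction shows that every polynomial sequence represents an element of $\mathcal M$ along these indices. For a polynomial sequence, $P(w_k)\to1$ therefore implies $P^\varepsilon(w_k)\to1$ along these indices, for every ε. Fijalkow's theorem is thus a special case of Theorem 1.

## 4. Proof of Theorem 1(b)

Fix ε and a word $a_1\cdots a_\ell$. We may assume $\kappa_n\varepsilon<1$. We may also assume $\ell\ge1$, since the answer NO implies $q_0\notin F$. Define $u_i:Q\to[0,1]$ by $u_\ell=\mathbf 1_F$ and
$$u_{i-1}(s)=\varepsilon\sum_tP_{a_i}(s,t)u_i(t)+(1-\varepsilon)\min_{t:\,P_{a_i}(s,t)>0}u_i(t).\tag{1}$$
Backward induction gives $u_0(q_0)=P^\varepsilon(a_1\cdots a_\ell)$.

### Moves

A *position* is a pair $(i,S)$ with $i<\ell$ and $\emptyset\ne S\subseteq Q$. A *move* from it consists of a time $i'$ with $i<i'\le\ell$ and a relation $r=m\cap(S\times Q)$ with $m\in\mathcal M$. The move leads to $(i',Sr)$ and is *terminal* if $i'=\ell$. We require no connection between $m$ and the letters read between the two times.

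The *increment* of an edge $(s,t)\in r$ is $u_{i'}(t)-u_i(s)$. The *gain* and *loss* of the move are
$$U(r)=\max_{(s,t)\in r}(u_{i'}(t)-u_i(s))^+,\qquad D(r)=\max_{(s,t)\in r}(u_i(s)-u_{i'}(t))^+.$$
The move is *η-good* if $D(r)\le\eta U(r)$.

A chain of consecutive moves $r_1,\dots,r_k$ has a product, which is again a move. Every edge of every $r_j$ extends to a path through the whole chain. So, with $\Sigma=\sum_jD(r_j)$,
$$D(r_1\cdots r_k)\le\Sigma,\qquad U(r_1\cdots r_k)\ge\max_jU(r_j)-\Sigma.\tag{2}$$

For $0\le p\le n$, consider two statements.

- $\mathsf C(p,\eta)$: from every position there is an η-good move that is terminal or has $\operatorname{cov}\le p$.
- $\mathsf I(p,\eta)$: from every position there is an η-good move that is terminal or has $\operatorname{im}\le p$.

Taking the minimum and maximum over the successors of $s$, equation (1) gives
$$(1-\varepsilon)(u_{i-1}(s)-\min u_i)\le\varepsilon(\max u_i-u_{i-1}(s)).$$
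As $\varepsilon\le1/2$, reading one letter is a $2\varepsilon$-good move. Thus $\mathsf C(n,2\varepsilon)$ holds. We now lower the rank to zero.

### Lowering the rank

**Lemma 6.** If $p\ge1$ and $(4n+4)\eta\le1$, then $\mathsf C(p,\eta)$ implies $\mathsf I(p-1,(4n+4)\eta)$.

*Proof.* Follow the given moves until the product $\pi_k=r_1\cdots r_k$ is terminal or has $\operatorname{im}<p$. We show that this product is good.

The relations $\pi_1,\dots,\pi_{k-1}$ are $p$-tight. Each move is total on its source set. By Lemma 4, the tracks $C_j^h$ of $\pi_h$ can therefore be numbered so that
$$r_h=\bigcup_{j=1}^pC_j^{h-1}\times C_j^h\qquad(2\le h\le k-1).$$

In each $r_h$ choose an edge of largest increment. That increment is at least $U(r_h)-D(r_h)$. For $2\le h\le k-1$, colour $h$ by its parity and by the index $j$ of a rectangle containing the chosen edge. Give $1$ and $k$ colours of their own. There are at most $2n+2$ colours. The chosen edges of any one colour lie on a common path through the chain, because they are not consecutive and the intervening rectangles connect them.

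Let $Y$ be the largest sum of the gains $U(r_h)$ over one colour. Then
$$\Sigma\le(2n+2)\eta Y\le Y/2,\qquad U(\pi_k)\ge Y-\Sigma\ge Y/2.$$
Hence $D(\pi_k)\le\Sigma\le(4n+4)\eta\,U(\pi_k)$. ∎

The next lemma lets us obtain a large gain and a small rank by different moves.

**Lemma 7 (doubling).** Fix $p$ and one of the two ranks. Call a move *small* if it is terminal or has rank at most $p$. Let $\theta\le1/8$. Suppose that at each position there are a number $X$, a θ-good move of gain $X$, and a small move of loss at most $\theta X$. Then from each position there is a small $8\theta$-good move.

*Proof.* Start with the good move. At each later position, play the good move if its number $X$ exceeds twice the previous one. Otherwise play the small move and stop. Also stop after a terminal move. The product is small.

Let $X^*$ be the largest gain of a good move played. These gains more than double at each step, so their sum is at most $2X^*$. The final small move, if there is one, has loss at most $2\theta X^*$. Thus $\Sigma\le4\theta X^*\le X^*/2$. By (2), the product has loss at most $4\theta X^*$ and gain at least $X^*/2$. ∎

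**Lemma 8.** Let $L=(n+1)^n$. If $16L\eta\le1$, then $\mathsf I(p,\eta)$ implies $\mathsf C(p,16L\eta)$.

*Proof.* From $(i,S)$ follow the given moves $r_1,r_2,\dots$, stopping after $L$ moves or after a terminal one. Let $Y$ be their largest gain. By (2), their product has loss at most $L\eta Y$ and gain $X\ge Y/2$. It is therefore θ-good for $\theta=2L\eta$. By Lemma 7, it suffices to find a move of loss at most $L\eta Y$ that is terminal or has $\operatorname{cov}\le p$.

If the product is terminal, use it. Otherwise there are $L$ moves, all with $\operatorname{im}\le p$. For $f:Q\to\mathbb R\cup\{-\infty\}$ define
$$(f*r)(t)=\max\{f(s):(s,t)\in r\},\qquad\max\emptyset=-\infty.$$
This is an action of relations, and it is monotone in $r$. Let $f_0$ equal $u_i$ on $S$ and $-\infty$ elsewhere. A move $r$ from $(i,S)$ to time $i'$ has loss $\max_t((f_0*r)(t)-u_{i'}(t))^+$.

The $L+1$ functions $f_j=f_0*(r_1\cdots r_j)$, $0\le j\le L$, take values in a fixed set of at most $n+1$ elements. Hence $f_x=f_y$ for some $x<y$. Let $g\in\mathcal M$ be the product of elements restricting to $r_{x+1},\dots,r_y$, and let $e$ be its idempotent power. Then $f_y*g=f_y$, so
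$$f_y*e^\sharp\le f_y*e=f_y.$$
Consider the move $r=r_1\cdots r_ye^\sharp$, ending at the same time as $r_y$. By the last inequality, its loss is at most $D(r_1\cdots r_y)\le L\eta Y$.

The set $T=Sr_1\cdots r_x=Sr_1\cdots r_y$ on which $f_y$ is finite satisfies $Te=T$. Choosing one loop $(t,t)$ in each class of $e$ inside $T$ gives an induced matching of $e\cap(T\times Q)$. This relation has $r_{x+1}$ as a left factor, so there are at most $p$ such classes. Every row of $r$ is a union of them. Hence $\operatorname{cov}(r)\le p$. ∎

### Conclusion

Starting from $\mathsf C(n,2\varepsilon)$, apply Lemmas 6 and 8 alternately. We obtain $\mathsf I(0,\eta)$ with
$$\eta=2\varepsilon(4n+4)^n(16L)^{n-1}\le\kappa_n\varepsilon<1.$$
This inequality also verifies the numerical hypothesis at each application.

A nonempty relation has $\operatorname{im}\ge1$. So there is a *terminal* η-good move $r$ from $(0,\{q_0\})$. Since the algorithm answers NO, $r$ contains an edge $(q_0,t)$ with $t\notin F$. Therefore
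$$u_0(q_0)=u_0(q_0)-u_\ell(t)\le D(r)\le\eta U(r)\le\kappa_n\varepsilon.\qquad∎$$

## 5. Proof of Theorem 2

Throughout, ⊤ and ⊥ are absorbing states. We first check that the amplifier of [GO10] works under perturbation.

**Lemma 9.** From an automaton $\mathcal B$ with $b$ states one can construct $\mathcal B^*$ with $2b+3$ states such that, for every ε:

- if $\mathrm{val}_\varepsilon(\mathcal B)>1/2$, then $\mathrm{val}_\varepsilon(\mathcal B^*)=1$;
- otherwise $\mathrm{val}_\varepsilon(\mathcal B^*)\le1/2$.

*Proof.* Take a left and a right copy of $\mathcal B$, an initial waiting state, and ⊤, ⊥. Only ⊤ is final. Old letters act on both copies and fix the waiting state. There are two new letters.

- The letter $\mathsf t$ sends final states of the left copy and nonfinal states of the right copy to the initial state of their own copy. It sends all other states except ⊤ and ⊥ to the waiting state.
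- The letter $\mathsf s$ sends the left copy to ⊤ and the right copy to ⊥. It sends the waiting state to the two initial states, with probability $1/2$ each.

Suppose $P^\varepsilon_{\mathcal B}(w)=x>1/2$, and read $(\mathsf s(w\mathsf t)^k)^h\mathsf s$. Under any variant, a round begun in the waiting state leads to ⊤ with probability at least $\varepsilon x^k/2$, and to ⊥ with probability at most $(1-x)^k$. The rejection probability is thus at most
$$\frac2\varepsilon\Big(\frac{1-x}x\Big)^k+\Big(1-\frac{\varepsilon x^k}2\Big)^h.$$
This is arbitrarily small for suitable $k$ and $h$.

Suppose instead that $\mathrm{val}_\varepsilon(\mathcal B)\le1/2$. Given any word, leave $\mathsf s$ unperturbed. On each maximal factor of old letters, use the same minimising variant in both copies. Equal masses enter the copies, and each $\mathsf t$ retains at most half of the left mass and at least half of the right mass. Hence ⊥ is at least as likely as ⊤. ∎

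**Proof of (a).** Let $\mathcal B$ have states $q_0,z,\top,\bot$ and counter states $(j,b)$ for $1\le j\le d$ and $b\in\{0,1\}$. The final states are ⊤ and the counter states. A start letter sends $q_0$ uniformly to $z,(1,0),\dots,(d,0)$. For $1\le j\le d$, an increment letter $c_j$ sends

- $(i,1)$ to $(i,0)$ for $i<j$, and $(j,0)$ to $(j,1)$;
- $(i,b)$ to itself for $i>j$;
- $z$ to $z$ or ⊤, with probability $1/2$ each.

All other transitions from nonabsorbing states go to ⊥.

The words that surely avoid ⊥ are the prefixes of one word: the start letter followed by the $2^d-1$ correct binary increments. For $\varepsilon\ge2^{2-d}$, every variant of this word is accepted with probability at least $1-(1-\varepsilon/2)^{2^d-1}>1/2$.

On the other hand, $\mathrm{val}_\varepsilon(\mathcal B)\le2^d\varepsilon$ for all ε. Words not beginning with the start letter are rejected. On a correct nonempty prefix, the adversary keeps the run in $z$ with probability at least $(1-\varepsilon)^{2^d}$. On any remaining word, some $(j,0)$ leads deterministically to ⊥, and the adversary selects it with probability at least $1-\varepsilon$.

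By Lemma 9, $\mathrm{val}_\varepsilon(\mathcal B^*)$ equals 1 for $\varepsilon\ge2^{2-d}$ and is at most $1/2$ for small ε. By Theorem 1(a), the algorithm answers NO on $\mathcal B^*$. ∎

**Proof of (b).** Given an automaton $\mathcal A$ with probabilities in $\{0,\frac12,1\}$, it is undecidable whether $P_{\mathcal A}(w)>1/2$ for some $w$ (Paz; see [GO10, F15]). By Lemma 9, it suffices to construct $\mathcal B$ such that this holds exactly when $\mathrm{val}_\varepsilon(\mathcal B)>1/2$. We adapt von Neumann's fair-coin trick, which [FGHO14] used for static perturbations.

Put $\rho=\varepsilon/2$, $\beta=2\rho(1-\rho)$ and $\tau=\rho^2/(1-\beta)$. Then $0<\tau\le\varepsilon^2/2$. By (1), a fair choice between states of values $x\le y$ has value $(1-\rho)x+\rho y$.

The only final state of $\mathcal B$ is ⊤. Each transition of $\mathcal A$ is a fair choice between states $q'$ and $q''$, possibly equal. Replace it by a fair choice between two auxiliary states. On any letter, the first chooses fairly between ⊥ and $q'$, and the second between $q''$ and ⊤. If $q',q''$ have values $x',x''$, the auxiliary states have values $\rho x'\le\rho+(1-\rho)x''$. The two-step gadget therefore has value
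$$\rho^2+\beta\,\frac{x'+x''}2=\tau+\beta\Big(\frac{x'+x''}2-\tau\Big).$$

Add an end letter. From a final state of $\mathcal A$ it leads to ⊤ with probability $2\tau/\varepsilon<1$ and otherwise to ⊥, which gives value $2\tau$. From other states of $\mathcal A$ it leads to ⊥. Simulating $w$ and then ending has value
$$\tau+2\tau\beta^{|w|}(P_{\mathcal A}(w)-\tfrac12).$$

It remains to move the threshold from τ to $1/2$. Write $\gamma=1/(2(1-\tau))<1$ as a finite product $\prod_i(1-\varepsilon p_i)$ with rational $p_i\in(0,1)$, using a sufficiently fine rational subdivision of $[\gamma,1]$. Prepend a chain of states whose $i$-th state, on any letter, goes to ⊤ with probability $p_i$ and otherwise advances. By (1), the chain transforms a value $x$ into $1-\gamma(1-x)$. The overall value is then
$$\tfrac12+2\gamma\tau\beta^{|w|}(P_{\mathcal A}(w)-\tfrac12).$$

Appending letters never decreases acceptance in $\mathcal B$. All unabsorbed runs are in states of $\mathcal A$ at the same times, so any word followed by enough end letters simulates some $w$ and then ends. The required equivalence follows. ∎

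## 6. Proof of Theorem 3

Put $N=2^{n^2+1}$.

### The algorithm

An *experiment* on a nonempty set $S\subseteq Q$ is a set of nonempty relations in $S\times Q$ whose domains cover $S$. Each relation describes one observable outcome. The *derivable* experiments are generated by the following rules, always discarding empty relations.

1. **Basic experiments.** The identity alone is derivable. For each action $a$, so is the set of relations $\{(s,t):P_a(s;o,t)>0\}$, one for each observation $o$.
2. **Restriction.** Restrict all relations to a nonempty subset of $S$.
3. **Composition.** From $E$, and an experiment $E_r$ on $Sr$ for each $r\in E$, form $\{rr':r\in E,\ r'\in E_r\}$.
4. **Limit.** A *controller* has at most $N$ nodes. Each node $v$ carries a derivable experiment $E_v$ on a set $S_v$, and each $r\in E_v$ leads to a node $v'$ with $S_{v'}=S_vr$. The edges $(v,s)\to(v',t)$ for $(s,t)\in r$ form a total relation $G$ on the pairs $(v,s)$ with $s\in S_v$. Let $e=G^d$ be its idempotent power. The limit from $v_0$ consists of the relations
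$$\lambda_v=\{(s,t):((v_0,s),(v,t))\in e^\sharp\}.$$

There are $2^{N^{O(1)}}$ experiments and instances of rules 2–4, so saturation takes doubly exponential time. The algorithm answers YES if some derivable experiment on $\{q_0\}$ has all its edges ending in $F$.

### The answer YES

Call an experiment $E$ on $S$ *realisable* if for every ε there is $c>0$ with the following property. For every $\delta>0$ there is a strategy with leaves labelled in $E$ such that, from each $s\in S$ and against every adversary:

- each outcome (label $r$, last state $t$) with $(s,t)\in r$ has probability at least $c$;
- all other outcomes together have probability at most δ.

Basic experiments are realisable. Restriction preserves realisability, with discarded labels replaced arbitrarily. Under composition, lower bounds multiply and errors add.

For a limit, run the controller for $h$ blocks of $d$ steps, realising its experiments with a common constant $c$ and error $\delta'$. Label the result according to the last node. Lemma 5 applies to the blocks, with parameters $c^d$ and $d\delta'$. Choosing first $h$ large and then $\delta'$ small gives arbitrarily small error and the lower bound $c^{2d}/2$.

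So every derivable experiment is realisable, and YES implies $\mathrm{val}_\varepsilon=1$ for all ε.

### The answer NO: branching moves

Fix a strategy, and assume $2^{2n(n^2+11)}\varepsilon<1$, as otherwise there is nothing to prove. Let $u_h(s)$ be the worst-case success probability from node $h$ of the strategy and state $s$. It satisfies (1), with the sum and minimum taken over pairs $(o,t)$.

A position is now a pair $(h,S)$ with $h$ an internal node. A move is a derivable experiment on $S$ with a proper descendant of $h$ attached to each relation. A relation with its node is a *branch*, and is terminal if that node is a leaf. The gain and loss of a move are the maxima over its branches. If a construction produces the same relation several times, we keep a copy of largest gain. This preserves the gain of the move and does not increase its loss.

A finite tree of consecutive moves composes to a move. Every edge in it extends backwards to the root and forwards to some leaf. So (2) holds, with Σ the largest sum of losses along a path of the tree.

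In $\mathsf C$, $\mathsf I$ and the definition of "small", we now require *every branch* to be terminal or to have the stated rank. One action gives $\mathsf C(n,2\varepsilon)$ as before. Lemma 7 also remains valid: apply its rule along every path, and let $X^*$ be the largest gain of a good move played anywhere in the resulting tree.

**Lemma 10.** Let $K=128N$, $1\le p\le n$ and $8K\eta\le1$. Then:

**(i)** $\mathsf I(p,\eta)$ implies $\mathsf C(p,8K\eta)$.

**(ii)** $\mathsf C(p,\eta)$ implies $\mathsf I(p-1,8K\eta)$.

This lemma finishes the proof. Since $8K=2^{n^2+11}$, applying it $2n-1$ times gives $\mathsf I(0,\eta)$ with $\eta\le2^{2n(n^2+11)}\varepsilon$. So there is an η-good move from the root and $\{q_0\}$ with only terminal branches. If the answer is NO, one of its edges ends outside $F$, and the strategy's worst-case success probability is at most η. The strategy with no actions fails too, because $q_0\notin F$.

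### Proof of Lemma 10

Fix a position $(h,S)$ and put $\theta=K\eta$. Let $X$ be the largest gain of a θ-good move from this position; there are finitely many moves. By Lemma 7, it suffices to find a move of loss at most $\theta X$ whose branches are terminal or have the required rank.

Playing the given η-good moves repeatedly produces a finite tree. For a vertex $x$ of this tree, use the following notation.

- $\pi_x$ is the product of the relations leading to $x$, and $h_x$ is its strategy node.
- $U_x$ is the gain of the move played at $x$, if $x$ is nonterminal.
- $\Lambda_x$ is the sum of $U_y$ over the proper ancestors $y$ of $x$.
- $\Gamma_x$ is the gain of the branch $(\pi_x,h_x)$. The loss of this branch is at most $\eta\Lambda_x$.

At the root, $U_x\le X$. For any other $x$, composing the moves at its proper ancestors gives a move of loss at most $\eta\Lambda_x$ and gain at least $\Gamma_x$. If $\Gamma_x\ge\Lambda_x/K$, this move is θ-good, so $\Gamma_x\le X$. In all cases,
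$$\Gamma_x\le X+\Lambda_x/K.\tag{3}$$
A nonterminal $x$ has a child $y$ with $\Gamma_y\ge U_x-\eta\Lambda_x$. Applying (3) to $y$ and using $\eta\le1/K$ gives $(1-1/K)U_x\le X+2\Lambda_x/K$. Hence
$$\Lambda_x\le KX/2\quad\Longrightarrow\quad U_x\le4X.\tag{4}$$

**Folding the tree.** The *type* of a nonroot vertex $x$ consists of $\pi_x$ and whether $x$ is terminal. We will build a controller from the root and one representative of each type that it reaches. It has at most $N$ nodes.

Some representatives, including all terminal ones, are *stops*. They carry the identity experiment and loop to themselves. Every other node $x$ carries the experiment played at $x$, with each child replaced by the representative of its type. The root is never re-entered.

Every controller path from the root to $x$ has product $\pi_x$. Thus any relation made of endpoints of $G$-paths from the root to $x$ is contained in $\pi_x$. With $h_x$ attached, it has loss at most $\eta\Lambda_x$. So the required loss bound holds as soon as
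$$\Lambda_x\le KX\quad\text{for all nodes }x\text{ of the controller}.\tag{5}$$

**Proof of (i).** Stop only at terminal vertices. Choose representatives by breadth-first search, so that each is a child of an earlier controller node. Their depth is at most $N$. By (4) and induction on depth, $\Lambda_x\le4NX$, which gives (5).

Compose three experiments, restricted as necessary: the limit from the root, one controller step, and the limit from the node then reached. If a relation arises with several nodes at an intermediate stage, retain any one of them.

Consider a resulting branch that does not end at a stop. Its middle step used the relation $r$ of a nonterminal branch, so $\operatorname{im}(r)\le p$. That step started from recurrent pairs. The classes of $e$ are the cyclic classes of the bottom strongly connected components of $G$. Therefore all $G$-successors of a recurrent pair lie in a single class.

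Choosing one edge of the middle step into each class it reaches thus gives an induced matching of $r$. So at most $p$ classes are reached. Pairs in one class have the same $e^\sharp$-image. Hence the last factor of the branch, and so the whole branch, has $\operatorname{cov}\le p$. This proves (i).

**Proof of (ii).** Call a nonroot vertex $x$ *live* if it is nonterminal and $\operatorname{im}(\pi_x)\ge p$. This depends only on its type. For live $x$, the relation $\pi_x$ is $p$-tight and all nonroot ancestors of $x$ are live. The stops will be the representatives that are not live.

*A score for live vertices.* At each live child $z$ of the root, fix states $s_1,\dots,s_p$ whose rows are the tracks of $\pi_z$. By Lemma 4, a live vertex $x$ at or below $z$ has tracks $C_j(x)=s_j\pi_x$. Define
$$\mu_j(x)=\min_{C_j(x)}u_{h_x}-u_h(s_j),\qquad \omega_x=\max_j\Big(\max_{C_j(x)}u_{h_x}-\min_{C_j(x)}u_{h_x}\Big),$$
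$$\Psi_x=\sum_j\mu_j(x)+\frac{\omega_x}2,\qquad \sigma_x=\Psi_x-\frac{\Lambda_x}8.$$
We call $\sigma_x$ the score. The definitions give
$$\Psi_x\le n\Gamma_x,\qquad\omega_x\le\Gamma_x+\eta\Lambda_x.\tag{6}$$
If $y$ is a live child of a live $x$, then $\mu_j(y)\ge\mu_j(x)-\eta U_x$ for every $j$. Since $n\eta\le1/8$,
$$\sigma_y\ge\sigma_x-\omega_x/2-U_x/4.\tag{7}$$

*Claim: if $x$ and all its children are live, then some child $y$ has $\sigma_y\ge\sigma_x$.* It suffices to obtain $\Psi_y\ge\Psi_x+U_x/4-n\eta U_x$.

Suppose first that $\omega_x\ge U_x/2$. Take a track $C_j(x)$ attaining $\omega_x$, a state $s$ of largest value in it, and a branch $r$ with $sr\ne\emptyset$. Let $y$ be the corresponding child. Lemma 4 gives $sr=C_j(y)$, so $\mu_j(y)\ge\mu_j(x)+\omega_x-\eta U_x$. Thus $\Psi_y\ge\Psi_x+\omega_x/2-n\eta U_x$, which suffices.

Suppose instead that $\omega_x<U_x/2$. Take an edge of increment $U_x$, starting in some $C_j(x)$ and leading to a child $y$. Then $\mu_j(y)+\omega_y\ge\mu_j(x)+U_x$. Averaging this with $\mu_j(y)\ge\mu_j(x)-\eta U_x$ and adding the other tracks gives $\Psi_y\ge\Psi_x+(U_x-\omega_x)/2-n\eta U_x$. This proves the claim.

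*Representatives.* For each live type choose a vertex of largest score, breaking ties by largest depth. Keep those reachable from the root in the controller. Represent each non-live type that they or the root reach by a child of one of these nodes.

From every live node a stop is reachable. Otherwise, among the nodes reachable from it, take one maximising (score, depth) lexicographically. All its children are live. By the claim, one of them has a strictly larger (score, depth), and so does the representative of that child's type. This is a contradiction.

*The loss bound.* Suppose a live vertex has $\sigma_x\ge-2NX$. By (3) and (6),
$$\Lambda_x/8\le n\Gamma_x+2NX\le3NX+\Lambda_x/16.$$
So $\Lambda_x\le48NX\le KX/2$. Now (3), (4) and (6) give $U_x\le4X$ and $\omega_x\le2X$. By (7), every live child of $x$ has score at least $\sigma_x-2X$.

Live children of the root have score at least $-n\eta X-X/8\ge-2X$. Passing to a representative does not lower the score. By induction, a live node at distance $k\le N$ from the root of the controller has score at least $-2kX$. Thus live nodes have $\Lambda_x\le48NX$, and stops have $\Lambda_x\le52NX$. This proves (5).

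*The rank bound.* Take the limit from the root. At a stop $x$ all pairs are absorbing, so $\lambda_x=\pi_x$. This branch is terminal or has $\operatorname{im}\le p-1$.

Let $x$ be live and $t\in s\lambda_x$. The recurrent pair $(x,t)$ lies on a closed $G$-walk of length $d$. The last edge of this walk comes from a live node, along a branch to a live child with product $\pi_x$. By Lemma 4, its source has edges to all of $\{x\}\times C$ for some track $C$ of $\pi_x$ containing $t$. Hence $\{x\}\times C$ lies in the class of $(x,t)$, and $C\subseteq s\lambda_x$.

So every row of $\lambda_x$ is a union of tracks consisting entirely of recurrent pairs. Since a stop is reachable from $x$, some pair $(x,t')$ reaches a stop and is not recurrent. At most $p-1$ tracks therefore consist entirely of recurrent pairs, and
$$\operatorname{im}(\lambda_x)\le\operatorname{cov}(\lambda_x)\le p-1.$$
This proves Lemma 10 and Theorem 3. ∎
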